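\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{An elementary proof of the finiteness criterion for the PGF
global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remarks}[Lemma]{Remarks}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\sfli}{sfli}
\newcommand{\PGFdim}{\operatorname{PGF-dim}}
\newcommand{\PGFgl}{\operatorname{PGF-gl.dim}}
\newcommand{\Ggl}{\operatorname{Ggl.dim}}

\begin{document}

\begin{abstract}
Dalezios and Emmanouil proved that a ring $R$ has finite PGF global
dimension precisely when $\spli R$ and $\sfli R^{op}$ are finite, and
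that this dimension is then equal to both $\spli R$ and $\silp R$. We
give a short proof of their theorem, starting from the definitions and
using only textbook homological algebra. The main step is an elementary
proof of the theorem of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek that
PGF-modules are Gorenstein projective. It is based on the observation
that if a complex of free modules is acyclic after tensoring with any
injective module, then the duals of its degreewise finite subcomplexes
have pro-zero cohomology.
\end{abstract}

\maketitle
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

\noindent
Gedrich and Gruenberg \cite{GG} studied two invariants of a ring $R$:
the supremum $\spli R$ of the projective dimensions of injective
modules and the supremum $\silp R$ of the injective dimensions of
projective modules. These agree when both are finite, but a recent
example of Chen and Ding \cite{CD} has $\silp R=1$ and $\spli R=\infty$.
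A general criterion for equality was found by Dalezios and Emmanouil
\cite{DE}, through the homological dimension based on the projectively
coresolved Gorenstein flat modules (PGF-modules) of \v{S}aroch and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}. Let $\sfli R^{op}$ be the supremum
of the flat dimensions of injective right modules. The heart of their
result \cite[Theorem 5.1]{DE} is the following assertion:
\begin{center}
{\em $\PGFgl R$ is finite if and only if $\spli R$ and $\sfli R^{op}$
are finite,\\ and then $\PGFgl R=\spli R=\silp R=\Ggl R$.}
\end{center}
The applications in \cite{DE} to commutative rings and group algebras
are derived from this theorem; see also \cite{ZD} for recent work on
group algebras.

The proof in \cite{DE} has several substantial ingredients. The first
is the theorem that PGF-modules are Gorenstein projective
\cite[Theorem 4.4]{SS}, which is obtained in [loc.cit.] within a
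framework of definable classes, stationary modules and singular
compactness. It also uses the closure properties of the class of
PGF-modules proved in \cite{SS}, the characterization of rings of finite
Gorenstein global dimension (cf.\ \cite[\S 4]{E}) and the theorem of
Christensen, Estrada and Thompson \cite{CET} on the Gorenstein weak
global dimension.

In this paper, we prove the whole of \cite[Theorem 5.1]{DE} without
assuming any of these results; see Theorem \ref{main}. The first
ingredient is proved directly in Section 2 and the others are not
needed. The argument of Section 2 has three steps. Let $T$ be a complex
of free modules, such that $I\otimes_RT$ is acyclic for all injective
right modules $I$. First, the duals of the degreewise finite
subcomplexes of $T$ have pro-zero cohomology. Next, a geometric series
shows that a suitable countable union $U$ of such subcomplexes has
$\Hom_R(U,F)$ acyclic for all flat modules $F$. Finally, Zorn's lemma
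takes us from $U$ to $T$. The rest of the proof consists of dimension
shifting and the horseshoe lemma.

The statements that we prove are known, and so are the individual
devices. Detecting pro-zero systems by means of injective modules is
Grothendieck's argument for Koszul homology
\cite[Expos\'e II, Lemme 9]{SGA}, now standard in the theory of weakly
proregular sequences \cite{PSY,Sch}. The reduction to countably
generated pieces goes back to Kaplansky \cite{K}; it is used for
closely related problems by Benson and Goodearl \cite{BG}, by Neeman
\cite{N} and in \cite{SS}. Over right coherent rings, a result close to
Theorem \ref{key} is due to Bravo, Gillespie and Hovey
\cite[Theorem A.6]{BGH}. The construction in Lemma \ref{GGlemma} is that
of \cite[\S 4]{GG}, and we use it in the same way as in \cite{DE}. Our
contribution is to apply Grothendieck's argument to the subcomplexes of
$T$, which makes the whole proof elementary. We are not aware of an
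earlier proof along these lines.

\medskip
\noindent
{\em Notations and terminology.}
Throughout, $R$ is an associative ring with identity. Modules are left
modules unless we say otherwise, and right modules are regarded as
modules over $R^{op}$. All homological dimensions take values in
$\{0,1,2,\ldots,\infty\}$. A complex $T$ has differentials
$\partial:T_k\to T_{k-1}$ and cokernels $C_kT=T_k/\partial T_{k+1}$. We
write $H^k\Hom_R(T,N)$ for the cohomology at the term $\Hom_R(T_k,N)$.

\section{Preliminary notions}

\noindent
This section contains the definitions and two well-known lemmas, whose
short proofs are included.

\medskip
\noindent
{\sc I.\ Gorenstein projective modules and PGF-modules.}
Let $T$ be an acyclic complex of projective modules. Since
$\cdots\to T_{k+1}\to T_k$ is a projective resolution of $C_kT$, we have
\begin{equation}\label{ext}
\begin{aligned}
\Ext^i_R(C_kT,N)&=H^{k+i}\Hom_R(T,N),\\
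\Tor_i^R(L,C_kT)&=H_{k+i}(L\otimes_RT)
\end{aligned}
\end{equation}
for all $i>0$, all modules $N$ and all right modules $L$. If
$\Hom_R(T,P)$ is acyclic for every projective module $P$, then $T$ is a
{\em complete projective resolution} and its cokernels are called
{\em Gorenstein projective}. If $I\otimes_RT$ is acyclic for every
injective right module $I$, then the cokernels of $T$ are called
{\em PGF-modules}. Projective modules belong to both classes.

The dimensions $\Gpd_RM$ and $\PGFdim_RM$ are the infima of the lengths
of the resolutions of $M$ by Gorenstein projective modules and by
PGF-modules, respectively. Their suprema over all modules $M$ are denoted
by $\Ggl R$ and $\PGFgl R$. Assertions (ii) and (iii) below are due to
Holm \cite{H1,H2}.

\begin{Lemma}\label{shift}
Let $n$ be a non-negative integer.

(i) If $\PGFdim_RM\leq n$, then $\Tor_i^R(I,M)=0$ for all $i>n$ and all
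injective right modules $I$.

(ii) If $\Gpd_RM\leq n$, then $\Ext^i_R(M,P)=0$ for all $i>n$ and all
projective modules $P$. Consequently, $\silp R\leq\Ggl R$.

(iii) If $E$ is injective and $\Gpd_RE\leq n$, then $\pd_RE\leq n$.
\end{Lemma}

\begin{proof}
Assertion (i) follows from \eqref{ext} by dimension shifting.

Let $\mathcal W$ be the class of those modules $N$ for which
$\Hom_R(T,N)$ is acyclic for every complete projective resolution $T$.
By \eqref{ext} and dimension shifting, $\Gpd_RM\leq n$ implies that
$\Ext^i_R(M,N)=0$ for all $i>n$ and $N\in\mathcal W$. Since $\mathcal W$
contains the projective modules, (ii) follows.

The class $\mathcal W$ also contains the injective modules, as $T$ is
acyclic, and it is closed under kernels of epimorphisms, as the modules
$T_k$ are projective. Hence, it contains all syzygies $\Omega_jE$ in a
projective resolution of $E=\Omega_0E$. It follows that
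\[ \Ext^1_R(\Omega_nE,\Omega_{n+1}E)=\Ext^{n+1}_R(E,\Omega_{n+1}E)=0, \]
and so $\Omega_nE$ is projective. This proves (iii).
\end{proof}

\noindent
{\sc II.\ The invariants spli, silp and sfli.}
The invariants $\spli R$ and $\silp R$ were defined in the Introduction.
We let $\sfli R$ and $\sfli R^{op}$ be the suprema of the flat dimensions
of injective left and right modules, respectively. Clearly,
$\sfli R\leq\spli R$. For the following comparisons, cf.\ \cite{GG,E}.

\begin{Lemma}\label{compare}
(i) If $\spli R<\infty$, then $\spli R\leq\silp R$.

(ii) If $\sfli R<\infty$, then $\sfli R\leq\sfli R^{op}$.
\end{Lemma}

\begin{proof}
(i) We may assume that $n=\spli R>0$. Choose an injective module $E$ with
$\pd_RE=n$ and a module $N$ with $\Ext^n_R(E,N)\neq0$. Write $N$ as a
quotient of a projective module $P$. The functor $\Ext^n_R(E,-)$ is right
exact, so $\Ext^n_R(E,P)\neq0$ and $\silp R\geq n$.

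(ii) We may assume that $n=\sfli R>0$. Choose an injective module $E$ with
$\fd_RE=n$ and a right module $L$ with $\Tor_n^R(L,E)\neq0$. Embed $L$ in
an injective right module $I$. The functor $\Tor_n^R(-,E)$ is left exact,
so $\Tor_n^R(I,E)\neq0$ and $\sfli R^{op}\geq n$.
\end{proof}

\section{PGF-modules are Gorenstein projective}

\noindent
We call a complex $T$ {\em Inj-acyclic} if $I\otimes_RT$ is acyclic for
every injective right module $I$. In this section, we show that an
Inj-acyclic complex of projective modules becomes acyclic under
$\Hom_R(-,F)$ for every flat module $F$.

Let $T$ be a complex of free modules, with a basis fixed in each degree.
A subcomplex $S\subseteq T$ is {\em based} if each $S_k$ is spanned by a
subset of the basis of $T_k$. In that case, the inclusion is degreewise
split and $T/S$ is again a complex of free modules with fixed bases. A
based subcomplex is {\em small} if it has finite rank in each degree.
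Every basis element $e$ lies in a small subcomplex: take $e$, the finitely
many basis elements that occur in $\partial e$, those that occur in their
differentials, and so on. A sum of two small subcomplexes is small, and
hence $T$ is the directed union of its small subcomplexes.

If $S$ is small, then $S^*=\Hom_R(S,R)$ is a complex of finitely generated
free right modules. Thus, $I\otimes_RS=\Hom_{R^{op}}(S^*,I)$ and
$\Hom_R(S,F)=S^*\otimes_RF$. If $I$ is injective and $F$ is flat, then we
obtain isomorphisms, natural in $S$,
\begin{align}
H_k(I\otimes_RS)&\simeq\Hom_{R^{op}}(H^k(S^*),I),\label{inj}\\
H^k\Hom_R(S,F)&\simeq H^k(S^*)\otimes_RF.\label{flat}
\end{align}
Both groups are therefore determined by the single right module $H^k(S^*)$.

\begin{Lemma}\label{prozero}
Let $T$ be an Inj-acyclic complex of free modules with fixed bases. For
any small subcomplex $S$ and any integer $k$, there is a small subcomplex
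$S'\supseteq S$, such that the restriction map
$\rho:H^k(S'^*)\to H^k(S^*)$ is zero.
\end{Lemma}

\begin{proof}
Choose a monomorphism $u:H^k(S^*)\to I$, where $I$ is an injective right
module. By \eqref{inj}, we may regard $u$ as an element of
$H_k(I\otimes_RS)$. The direct limit of the groups $H_k(I\otimes_RS')$
over the small subcomplexes $S'\supseteq S$ is $H_k(I\otimes_RT)=0$.
Hence, $u$ maps to zero in one of these groups. This means that
$u\rho=0$, and so $\rho=0$.
\end{proof}

\begin{Lemma}\label{countable}
Let $T$ be a non-zero Inj-acyclic complex of free modules with fixed bases.
Then, $T$ has a non-zero Inj-acyclic based subcomplex $U$, such that
$\Hom_R(U,F)$ is acyclic for every flat module $F$.
\end{Lemma}

\begin{proof}
Let $k_0,k_1,\ldots$ be a sequence in which every integer occurs infinitely
often. Starting with any non-zero small subcomplex $S(0)$, we use Lemma
\ref{prozero} to choose small subcomplexes
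$S(0)\subseteq S(1)\subseteq\cdots$, such that the map
$H^{k_i}(S(i+1)^*)\to H^{k_i}(S(i)^*)$ is zero for all $i$. Then, for any
$k$ and $i$,
\begin{equation}\label{zero}
H^k(S(i+r)^*)\longrightarrow H^k(S(i)^*)
\ \text{ is zero for all } r\gg0.
\end{equation}
Let $U=\bigcup_iS(i)$. If $I$ is an injective right module, then \eqref{inj}
and \eqref{zero} give
\[ H_k(I\otimes_RU)=\varinjlim\nolimits_i\Hom_{R^{op}}(H^k(S(i)^*),I)=0. \]
Thus, $U$ is Inj-acyclic.

Now let $F$ be flat and put $X=\prod_i\Hom_R(S(i),F)$. Define
$\sigma:X\to X$ by $\sigma((x_i)_i)=(x_{i+1}|_{S(i)})_i$. The inclusions
$S(i)\subseteq S(i+1)$ are degreewise split, so the restriction maps are
surjective and there is an exact sequence of complexes
\[ 0\longrightarrow\Hom_R(U,F)\longrightarrow X
   \stackrel{1-\sigma}{\longrightarrow}X\longrightarrow0. \]
By \eqref{flat}, we have $H^k(X)=\prod_i\left(H^k(S(i)^*)\otimes_RF\right)$.
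By \eqref{zero}, the $i$-th coordinate of the endomorphism $\sigma^r$ of this
product is zero for $r\gg0$. The series $1+\sigma+\sigma^2+\cdots$ is
therefore a finite sum in each coordinate and defines an inverse of
$1-\sigma$ on $H^k(X)$. As this holds for all $k$, the complex $\Hom_R(U,F)$
is acyclic.
\end{proof}

\begin{Theorem}\label{key}
If $T$ is an Inj-acyclic complex of projective modules and $F$ is a flat
module, then $\Hom_R(T,F)$ is acyclic.
\end{Theorem}

\begin{proof}
By Eilenberg's trick, there is a free module $L$, such that $T_k\oplus L$ is
free for all $k$. Adding to $T$ the contractible complex with $L\oplus L$ in
every degree and differential $(x,y)\mapsto(y,0)$, we may assume that $T$
consists of free modules. We fix a basis in each degree.

Let $f:T_k\to F$ be a map with $f\partial=0$. We consider the pairs $(V,g)$,
where $V$ is an Inj-acyclic based subcomplex of $T$ and $g:V_{k-1}\to F$
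satisfies $g\partial=f$ on $V_k$, and order them by extension. The pair
$(0,0)$ is one of them, and the union of a chain of such pairs is another,
since tensor products and homology commute with direct limits. By Zorn's
lemma, there is a maximal pair $(V,g)$. It suffices to show that $V=T$.

Assume that $V\neq T$ and extend $g$ to a map $\tilde g:T_{k-1}\to F$. Then,
$f-\tilde g\partial$ vanishes on $V_k$ and defines a cocycle of
$\Hom_R(T/V,F)$. The sequence $0\to V\to T\to T/V\to0$ is degreewise split,
so $T/V$ is Inj-acyclic. Applying Lemma \ref{countable} to $T/V$, we find a
based subcomplex $V'\supsetneq V$ of $T$, such that $V'/V$ is Inj-acyclic and
$\Hom_R(V'/V,F)$ is acyclic. The first property implies that $V'$ is
Inj-acyclic. The second provides a map $h:V'_{k-1}\to F$, which vanishes on
$V_{k-1}$ and satisfies $h\partial=f-\tilde g\partial$ on $V'_k$. The pair
$(V',\tilde g|_{V'_{k-1}}+h)$ is then strictly larger than $(V,g)$, a
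contradiction.
\end{proof}

\noindent
Taking $T$ to be acyclic and $F$ to be projective, we recover the inclusion
proved in \cite[Theorem 4.4]{SS}.

\begin{Corollary}\label{inclusion}
Every PGF-module is Gorenstein projective. Hence, we have
$\Gpd_RM\leq\PGFdim_RM$ for every module $M$. \qed
\end{Corollary}

\begin{Remarks}
(i) The periodicity theorem of Benson and Goodearl \cite{BG}, in the form
given by Neeman \cite{N}, was not used above and is a special case of Theorem
\ref{key}. Indeed, an acyclic complex $T$ of projective modules with flat
cokernels is Inj-acyclic. Theorem \ref{key} and \eqref{ext} then give
$\Ext^1_R(C_kT,C_{k+1}T)=0$ for all $k$, so that $T$ is contractible.

(ii) The inclusion in Corollary \ref{inclusion} may be strict, as shown by
Zhang \cite{Z}.
\end{Remarks}

\section{Finiteness of the PGF global dimension}

\noindent
We now prove the theorem of Dalezios and Emmanouil. The upper bound for the
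PGF global dimension comes from the construction of Gedrich and Gruenberg.

\begin{Lemma}\label{GGlemma}
If $\sfli R^{op}<\infty$, then $\PGFgl R\leq\spli R$.
\end{Lemma}

\begin{proof}
We may assume that $n=\spli R$ is finite. Given a module $M=M^0$, choose
exact sequences $0\to M^j\to E^j\to M^{j+1}\to0$ with $E^j$ injective, for all
$j\geq0$. Fix a projective resolution of each $M^j$ and let $K^j$ be its $n$-th
syzygy. The horseshoe lemma gives exact sequences
\[ 0\longrightarrow K^j\longrightarrow Q^j\longrightarrow K^{j+1}
   \longrightarrow0, \]
where $Q^j$ is an $n$-th syzygy of $E^j$ and hence is projective. Splicing these
sequences with a projective resolution of $K^0$, we obtain an acyclic complex
$T$ of projective modules that has $K^0$ among its cokernels.

If $I$ is an injective right module and $m>\sfli R^{op}$ is an integer, then
\eqref{ext} gives $H_k(I\otimes_RT)=\Tor_m^R(I,C_{k-m}T)=0$ for all $k$.
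Therefore, the $n$-th syzygy $K^0$ of $M$ is a PGF-module and
$\PGFdim_RM\leq n$.
\end{proof}

\begin{Theorem}[{\cite[Theorem 5.1]{DE}}]\label{main}
For any ring $R$, the four assertions below are equivalent:

(i) $\PGFgl R<\infty$.

(ii) Every module has finite PGF-dimension.

(iii) $\spli R=\silp R<\infty$ and $\sfli R=\sfli R^{op}<\infty$.

(iv) Both $\spli R$ and $\sfli R^{op}$ are finite.

\noindent
When they hold, we have $\PGFgl R=\spli R=\silp R=\Ggl R$.
\end{Theorem}

\begin{proof}
The implications (i)$\rightarrow$(ii) and (iii)$\rightarrow$(iv) are trivial.

(ii)$\rightarrow$(iv): By Corollary \ref{inclusion} and Lemma \ref{shift}(iii),
every injective module has finite projective dimension. These dimensions are
bounded. Otherwise, we could choose injective modules $E_j$ with
$\pd_RE_j\geq j$ for all $j\geq1$, and $\prod_jE_j$ would be an injective module
of infinite projective dimension. Thus, $\spli R<\infty$.

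If $\sfli R^{op}$ were infinite, then for each $j\geq1$ there would be an
injective right module $I_j$ and a module $M_j$ with $\Tor_j^R(I_j,M_j)\neq0$.
The module $M=\bigoplus_jM_j$ would then satisfy $\Tor_j^R(I_j,M)\neq0$ for all
$j\geq1$. By Lemma \ref{shift}(i), this contradicts the finiteness of
$\PGFdim_RM$.

(iv)$\rightarrow$(i),(iii): Lemma \ref{compare}(i), Lemma \ref{shift}(ii),
Corollary \ref{inclusion} and Lemma \ref{GGlemma} give, in this order, the four
inequalities
\[ \spli R\leq\silp R\leq\Ggl R\leq\PGFgl R\leq\spli R. \]
All of these invariants are therefore equal and finite. This proves (i), the
first half of (iii) and the last claim of the theorem. Finally, both
$\sfli R\leq\spli R$ and $\sfli R^{op}$ are finite. Lemma \ref{compare}(ii),
applied to $R$ and to $R^{op}$, shows that they are equal.
\end{proof}

\noindent
As in \cite[Proposition 5.3 and Corollary 5.4]{DE}, the theorem has the following
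consequence.

\begin{Corollary}
(i) Assume that $\spli R<\infty$ and $\spli R^{op}<\infty$. Then,
$\silp R=\spli R$ and $\silp R^{op}=\spli R^{op}$.

(ii) Assume that $R\simeq R^{op}$, as is the case for commutative rings and for
group algebras over them. Then, $\silp R\leq\spli R$, and the two are equal
whenever $\spli R$ is finite.
\end{Corollary}

\begin{proof}
In (i), condition (iv) of Theorem \ref{main} holds for both $R$ and $R^{op}$,
since $\sfli R\leq\spli R$ and $\sfli R^{op}\leq\spli R^{op}$. Assertion (ii) is
trivial if $\spli R=\infty$ and follows from (i) otherwise.
\end{proof}

\end{document}
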